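# A short proof of the Gibbs phase rule for intermittent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coronel and Rivera-Letelier described the phase diagram of the Pomeau–Manneville map in each space of Hölder potentials. We give a short proof of their main theorem from textbook facts, including the analytic input that they quote from other papers. The two phases and the phase transition locus are the sets where one explicit convex Lipschitz function is positive, negative and zero. The intermittent phase is identified by a contraction argument and a Kraft inequality for prefix codes.

## 1. Introduction

Fix $\alpha>0$ and $\gamma\in(0,1]$. Define $f:[0,1]\to[0,1]$ by $f(x)=x+x^{1+\alpha}$ if this number is at most $1$, and by $f(x)=x+x^{1+\alpha}-1$ otherwise. Let $H$ be the space of real $\gamma$-Hölder functions on $[0,1]$. Its norm is $\|u\|_\gamma=\|u\|+|u|_\gamma$, the sum of the uniform norm and the Hölder seminorm.

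Let $\mathcal M$ be the set of $f$-invariant Borel probability measures. The *pressure* of a continuous potential $\varphi$ is
$$P(\varphi)=\sup_{\nu\in\mathcal M}\Big(h_\nu+\int\varphi\,d\nu\Big),$$
and a measure attaining the supremum is an *equilibrium* (or *Gibbs*) *state*. Taking $\nu=\delta_0$ shows that $P(\varphi)\ge\varphi(0)$. We say that $P$ is *real-analytic at* $\varphi\in H$ if, near $\varphi$, it is the restriction of a holomorphic function on an open subset of the complexification $H_{\mathbb C}$.

A measure $\nu\in\mathcal M$ is *exponentially mixing* if there are $C>0$ and $\rho\in(0,1)$ such that
$$\Big|\int \psi\circ f^n\cdot u\,d\nu-\int\psi\,d\nu\int u\,d\nu\Big|\le C\|\psi\|\,|u|_1\,\rho^n \tag{1}$$
for all bounded measurable $\psi$, all Lipschitz $u$ and all $n\ge1$.

The *intermittent phase* $\mathcal I$ is the set of $\varphi\in H$ having an exponentially mixing equilibrium state of positive entropy. The *stationary phase* $\mathcal S$ is the interior of the set of $\varphi\in H$ whose only equilibrium state is $\delta_0$.

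**Theorem A** (Coronel and Rivera-Letelier [CR]). *The sets $\mathcal I$ and $\mathcal S$ have the same boundary $\mathcal{PT}$, called the phase transition locus. It is exactly the set of potentials at which $P$ is not real-analytic. It is nonempty if and only if $\gamma\le\alpha$. In that case it is a topological submanifold of $H$ of codimension 1, it is homeomorphic to a vector subspace of codimension 1, and it is not an affine subspace.*

### Previous work

The proof in [CR] is the only proof of the whole theorem that I know. It imports two substantial results.

* A theorem of Inoquio-Renteria and Rivera-Letelier [IR, Theorem A.2] says that $\mathcal I=\{\varphi:P(\varphi)>\varphi(0)\}$ and that $P$ is real-analytic on this set. I know [IR] only as quoted in [CR] and [CM].
* The Key Lemma of [CIR] says that $P(\varphi)>\int\varphi\,d\nu$ for all $\varphi\in H$ and $\nu\ne\delta_0$. It is proved by constructing an iterated function system.

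To these, [CR] adds two partition function estimates for $-\beta x^\gamma$, one of them through the first return map, and an analysis of the convex geometry and recession cone of $\mathcal S$.

Parts of the theorem have other proofs. The case $\gamma>\alpha$ is due to Li and Rivera-Letelier [LR]; see also Kloeckner [Kl]. Coronel and Monardes [CM] treat maps with several neutral points. They obtain exponential mixing when $P(\varphi)>\varphi(0)$ through hyperbolic potentials and Keller's spaces of generalized bounded variation. For local diffeomorphisms, Bomfim, Carneiro and Fernandes [BC, BF] obtain spectral gaps from bounds on the essential spectral radius.

### What is new

The theorem is that of [CR]; the proof is new. It proves the part of [IR] stated above and does not need the Key Lemma. It uses no induced map, Keller space, quasi-compactness theorem or recession cone. There are three ingredients.

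1. **A formula for the phase diagram (§5).** For $\gamma\le\alpha$, put
$$\tau(\varphi)=\sup_{\nu\in\mathcal M\setminus\{\delta_0\}}\frac{h_\nu+\int\varphi\,d\nu-\varphi(0)}{\int x^\gamma\,d\nu}. \tag{2}$$
Then $\mathcal I=\{\tau>0\}$, $\mathcal{PT}=\{\tau=0\}$ and $\mathcal S=\{\tau<0\}$. The geometry is read off from this formula. We get slightly more than Theorem A: a bi-Lipschitz homeomorphism of $H$ flattens $\mathcal{PT}$.

2. **A Kraft inequality (§2 and §4).** This one inequality settles the case $\gamma>\alpha$. It also excludes exponentially mixing equilibrium states other than $\delta_0$ when $P(\varphi)=\varphi(0)$, even for small $\gamma$, where bounded distortion fails.

3. **A direct contraction on $H$ (§3).** This gives mixing and analyticity when $P(\varphi)>\varphi(0)$.

Several ideas are borrowed. Perturbing in the direction $x^\gamma$ comes from [CR], where the crossing parameter is defined implicitly. The role of $P(\varphi-\gamma\log Df)$ in §3 is familiar from the Campbell–Latushkin bound [CL], as used in [BC]. The contraction is the classical Doeblin-type argument; see [Bo, Chapter 1] and [KKM]. Lemma 1 adapts Karush's proof [Ka] of the Kraft–McMillan inequality.

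The outside results used are facts (F1)–(F3) below about the full shift, the Schauder–Tychonoff theorem, and the holomorphic implicit function theorem. The proof of Theorem A ends in §5. Section 6 is a supplement that derives the other three theorems of [CR] in the same way.

## 2. Words and pressure

Let $J(x)=\log Df(x)=\log(1+(1+\alpha)x^\alpha)$. For $i\in\{0,1\}$, let $g_i(x)$ be the solution $y\in[0,1]$ of $y+y^{1+\alpha}=x+i$. For a binary word $w=w_1\dots w_n$ of length $|w|=n$, put
$$g_w=g_{w_1}\circ\dots\circ g_{w_n},\qquad I_w=g_w([0,1]),\qquad S_w\varphi=\sum_{j=1}^n\varphi\circ g_{w_j\dots w_n}.$$
The intervals $I_w$ with $|w|=n$ tile $[0,1]$. We have $S_{vw}\varphi=(S_v\varphi)\circ g_w+S_w\varphi$ and $g_w'=e^{-S_wJ}$.

The points $x_n=g_0^n(1)$ decrease to $0$. From $x_n-x_{n+1}=x_{n+1}^{1+\alpha}$ we get $x_{n+1}^{-\alpha}-x_n^{-\alpha}\to\alpha$, so
$$x_n\sim(\alpha n)^{-1/\alpha}.$$
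Since $g_0\le g_1$ and $g_0,g_1,J$ are increasing, $g_w'\le(g_0^n)'$ for $|w|=n$. Also $g_0'\le1$ and $g_1'\le\theta:=e^{-J(x_1)}<1$. Hence
$$|I_w|\le x_{|w|}\qquad\text{and}\qquad |I_w|\le\theta^{\,\text{number of ones in }w}. \tag{3}$$
In particular, for continuous $\varphi$, the oscillation $\operatorname{osc}S_w\varphi=\max S_w\varphi-\min S_w\varphi$ is $o(|w|)$, uniformly in $w$.

Let $i_1(x),i_2(x),\dots$ be the itinerary of $x$ with respect to the partition $\{[0,x_1],(x_1,1]\}$. Let $[w]\subset I_w$ be the set of points whose itinerary begins with $w$. Thus $[0^n]=[0,x_n]$. For $x\in[w]$ and $|w|=n$, we have $\sum_{j<n}\varphi(f^jx)=S_w\varphi(f^nx)$.

By (3), the map sending a sequence $(i_j)$ to the point $\bigcap_n I_{i_1\dots i_n}$ is continuous. Off the sequences $w1000\dots$, it is the inverse of the itinerary map. The excluded sequences form a countable set without periodic points, which is null for every shift-invariant probability. So the invariant measures of $f$ and of the full 2-shift correspond, with equal entropies. Standard facts about the shift [W, Chapters 4, 8, 9] now give the following, for continuous $\varphi$ and $\nu\in\mathcal M$.

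* **(F1)** The potential $\varphi$ has an equilibrium state.
* **(F2)** For any choice of points $y_w\in[0,1]$, we have $P(\varphi)=\lim_n\frac1n\log\sum_{|w|=n}e^{S_w\varphi(y_w)}$.
* **(F3)** We have $nh_\nu\le-\sum_{|w|=n}\nu[w]\log\nu[w]$. Moreover, $h_\nu$ is the conditional entropy of $i_1(x)$ given $f(x)$.

Given $\varphi\in H$, define the weight $z(w)=\min e^{S_w\varphi}$. Then $z(vw)\ge z(v)z(w)$. If $\varphi(0)=0$, then
$$\log z(0^k)\ge-|\varphi|_\gamma\sum_{j=1}^kx_j^\gamma. \tag{4}$$
A *prefix code* is a set of nonempty words, none of which is a proper prefix of another.

**Lemma 1** (Kraft inequality). *If $P(\varphi)=0$ and $W$ is a prefix code, then $\sum_{w\in W}z(w)\le1$.*

*Proof.* We may assume that $W$ is finite, with words of length at most $l$. Distinct $k$-tuples of words of $W$ have distinct concatenations. So by (F2),
$$\Big(\sum_{w\in W}z(w)\Big)^k\le\sum_{1\le|w|\le kl}z(w)\le e^{o(k)}.$$
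Take $k$-th roots and let $k\to\infty$. ∎

**Lemma 2** (the threshold).

(a) *If $\gamma>\alpha$, then $P(\varphi)>\varphi(0)$ for every $\varphi\in H$.*

(b) *If $\gamma\le\alpha$, then $h_\nu\le(1+\alpha)\int x^\gamma\,d\nu$ for every $\nu\in\mathcal M$.*

*Proof.* (a) Otherwise, after subtracting a constant, $P(\varphi)=\varphi(0)=0$. Since $\sum x_j^\gamma<\infty$, (4) bounds $z(0^k1)$ away from zero. This contradicts Lemma 1 for the infinite prefix code $\{0^k1:k\ge1\}$.

(b) By the mean value theorem, $|I_w|=e^{-S_wJ(y_w)}$ for some $y_w$. For each $n$, these lengths sum to $1$ over $|w|=n$, so $P(-J)=0$ by (F2). This gives Ruelle's inequality $h_\nu\le\int J\,d\nu$. Finally, $J(x)\le(1+\alpha)x^\alpha\le(1+\alpha)x^\gamma$. ∎

## 3. Potentials with $P(\varphi)>\varphi(0)$

**Proposition 3.** *If $\varphi\in H$ and $P(\varphi)>\varphi(0)$, then $\varphi\in\mathcal I$ and $P$ is real-analytic at $\varphi$.*

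*Proof.* Subtract a constant so that $P(\varphi)=0>\varphi(0)$. The transfer operator $Lu=L_\varphi u=\sum_{i=0,1}(e^\varphi u)\circ g_i$ is bounded on $C[0,1]$ and on $H$, and
$$L^nu=\sum_{|w|=n}e^{S_w\varphi}\,u\circ g_w.$$
The Schauder–Tychonoff theorem, applied to $m\mapsto L^*m/\int L1\,dm$, gives a probability $m$ with $L^*m=\lambda m$. Since $\lambda^n=\int L^n1\,dm$, (F2) gives $\lambda=1$. Call $u\in H$ a *density* if $u\ge0$ and $\int u\,dm=1$. Then $L$ maps densities to densities.

**Step 1: two inequalities.** Let $u$ be a density. In the sum for $L^nu$, keep only one word $w$, chosen so that $I_w$ contains a maximum point of $u$. By (3),
$$L^nu\ge e^{-n\|\varphi\|}\big(\|u\|-x_n^\gamma|u|_\gamma\big). \tag{5}$$
Next, the product rule for Hölder seminorms gives
$$|L^Nu|_\gamma\le A_N|u|_\gamma+B_N\|u\|,$$
where
$$A_N=\sum_{|w|=N}\|e^{S_w\varphi}\|\,\|g_w'\|^\gamma,\qquad B_N=\sum_{|w|=N}|e^{S_w\varphi}|_\gamma.$$
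Since $g_w'=e^{-S_wJ}$ and oscillations are $o(N)$, (F2) gives $\frac1N\log A_N\to P(\varphi-\gamma J)$.

This limit is negative. Indeed, let $\mu$ be an equilibrium state of $\varphi-\gamma J$. If $\mu=\delta_0$, the limit is $\varphi(0)<0$. Otherwise it is at most $P(\varphi)-\gamma\int J\,d\mu<0$.

Fix $N$ with $A_N<1/4$. Integrating (5) gives $\|u\|\le x_n^\gamma|u|_\gamma+e^{n\|\varphi\|}$ for every $n$. Using this with $n$ large, we find $K\ge1$ such that
$$|L^Nu|_\gamma\le\tfrac14|u|_\gamma+\tfrac14K\qquad\text{for every density }u. \tag{6}$$

**Step 2: contraction.** Let $\mathcal K$ be the set of densities with $|u|_\gamma\le K$. Fix a positive multiple $n$ of $N$ with $Kx_n^\gamma\le1/2$, and put $\eta=e^{-n\|\varphi\|}/2\le 1/2$.

For $u\in\mathcal K$, iterating (6) gives $|L^nu|_\gamma\le K/2$. Since $\|u\|\ge1$, (5) gives $L^nu\ge\eta$. Thus $(L^nu-\eta)/(1-\eta)\in\mathcal K$. Taking differences,
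$$L^n(\mathcal K-\mathcal K)\subset(1-\eta)(\mathcal K-\mathcal K).$$
The set $\mathcal K-\mathcal K$ is bounded in $H$. It contains the unit ball of the $L$-invariant subspace $H_0=\{u\in H:\int u\,dm=0\}$, because $u=(1+u)-1$. So there are $C>0$ and $\rho\in(0,1)$ with
$$\|L^ju\|_\gamma\le C\rho^j\|u\|_\gamma\qquad(u\in H_0,\ j\ge0). \tag{7}$$
Applying (7) to $L1-1$ shows that $L^j1$ converges in $H$ to a density $q$ with $Lq=q$. Since $L^{jn}1\ge\eta$ for $j\ge1$, we have $q\ge\eta$.

**Step 3: the equilibrium state.** The identity $\int Lu\,dm=\int u\,dm$ extends to bounded Borel $u$. For $u=1_{\{0\}}$ it reads $e^{\varphi(0)}m\{0\}=m\{0\}$, so $m\{0\}=0$. Since $f(g_ix)=x$ for $x>0$, it follows that
$$\int\psi\circ f\cdot u\,dm=\int\psi\,Lu\,dm \tag{8}$$
for bounded Borel $\psi$ and $u$. Hence $\nu=qm$ is invariant. The difference in (1) equals $\int\psi\,L^n\big(q(u-\int u\,d\nu)\big)\,dm$, so $\nu$ is exponentially mixing by (7).

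The functions $p_i=(e^\varphi q)\circ g_i/q$, for $i=0,1$, are positive and sum to $1$. By (8) with $u=1_{[i]}q$, the conditional probability of $i_1(x)=i$ given $f(x)$ is $p_i(f(x))$. So (F3) gives
$$h_\nu=-\int\log p_{i_1(x)}(f(x))\,d\nu(x)=-\int\log\frac{e^\varphi q}{q\circ f}\,d\nu=-\int\varphi\,d\nu.$$
The first expression is positive because $p_i<1$. The last shows that $\nu$ is an equilibrium state. Thus $\varphi\in\mathcal I$.

**Step 4: analyticity.** Since $H_{\mathbb C}$ is a Banach algebra, the map
$$(\psi,v,s)\mapsto L_\psi(q+v)-e^s(q+v)$$
from $H_{\mathbb C}\times(H_0)_{\mathbb C}\times\mathbb C$ to $H_{\mathbb C}$ is holomorphic. It vanishes at $(\varphi,0,0)$. Its derivative there with respect to $(v,s)$ is $(v,s)\mapsto(L-1)v-sq$. This is an isomorphism, because $L-1$ is invertible on $H_0$ by (7).

The implicit function theorem gives a holomorphic solution $(v(\psi),s(\psi))$ near $\varphi$. For real $\psi$ near $\varphi$, the solution is real by uniqueness, and $q+v(\psi)$ is a strictly positive eigenfunction of $L_\psi$. Hence $L_\psi^j1$ is comparable to $e^{js(\psi)}$, uniformly in $j$. By (F2), $P(\psi)=s(\psi)$. ∎

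## 4. Potentials with $P(\varphi)=\varphi(0)$

Exponential mixing makes long visits near $0$ exponentially rare. When $P(\varphi)=\varphi(0)$, such visits cost too little for an equilibrium state to avoid them. The next two lemmas make this precise.

**Lemma 4.** *If $\nu\ne\delta_0$ is exponentially mixing, then $a_n=\nu[0^n]$ decays exponentially.*

*Proof.* Let $\psi=1_{[0,x_n]}$. Let $u$ equal $1$ on $[0,x_{n+1}]$, equal $0$ on $[x_n,1]$, and be affine in between. Then $1_{[0,x_{2n}]}\le\psi\circ f^n\cdot u$, and $|u|_1=x_{n+1}^{-1-\alpha}$ grows polynomially. So by (1) there is $r\in(0,1)$ with $a_{2n}\le a_n^2+r^{2n}$ for all large $n$.

The sequence $b_n=a_n+2r^n$ then satisfies $b_{2n}\le b_n^2$ for large $n$, and it decreases to $\nu\{0\}<1$. For a large fixed $N$ we therefore have $b_N<1$ and $b_{2^jN}\le b_N^{2^j}$ for all $j$. By monotonicity, $b_n$ decays exponentially. ∎

**Lemma 5.** *Let $\varphi\in H$ satisfy $P(\varphi)=\varphi(0)$, and let $\nu$ be an equilibrium state of $\varphi$. Then $\nu[0^k]$ does not decay exponentially.*

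*Proof.* Normalize so that $P(\varphi)=\varphi(0)=0$. Suppose that $\nu[0^k]=O(e^{-3ck})$ with $c>0$. Let $G_{n,k}$ be the set of words of length $n$ without $k$ consecutive zeros. By invariance, the other words of length $n$ have total measure at most $n\,\nu[0^k]$.

**Step 1: distortion is bounded on average.** For $k=\lfloor\sqrt n\rfloor$, each word in $G_{n,k}$ has at least $k$ ones. So by (3),
$$d_n:=\sum_{|w|=n}\nu[w]\,|I_w|^\gamma\le\theta^{\gamma k}+n\,\nu[0^k],$$
and $D:=|\varphi|_\gamma\sum_nd_n$ is finite. We have $\operatorname{osc}S_w\varphi\le|\varphi|_\gamma\sum_j|I_{w_j\dots w_n}|^\gamma$, so invariance gives
$$\sum_{|w|=n}\nu[w]\operatorname{osc}S_w\varphi\le D.$$
Together with (F3), this yields, for every $n$,
$$0=nh_\nu+n\int\varphi\,d\nu\le D+\sum_{|w|=n}\nu[w]\log\frac{z(w)}{\nu[w]}. \tag{9}$$
Terms with $\nu[w]=0$ are omitted.

**Step 2: $G_{n,k}$ has definite weight for exponentially many $n$.** Put $\varepsilon=e^{-D}/3$. Let $k$ be large and $1\le n\le e^{ck}$. In (9), replace $z(w)$ by $\varepsilon2^{-n}$ for each $w\notin G_{n,k}$. Each affected logarithm changes by $O(n)$, so the sum changes by $O(n^2\nu[0^k])=O(e^{-ck})$. Concavity of the logarithm now gives
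$$-D-O(e^{-ck})\le\log\Big(\varepsilon+\sum_{w\in G_{n,k}}z(w)\Big).$$
Thus $\sum_{w\in G_{n,k}}z(w)\ge\varepsilon$ for all large $k$ and all $1\le n\le e^{ck}$.

**Step 3: a prefix code that is too heavy.** Consider the words $w10^k$ with $w\in G_{n,k}$ and $1\le n\le e^{ck}$. Each contains $0^k$ only at its end, so they form a prefix code. By Lemma 1,
$$1\ge\lfloor e^{ck}\rfloor\,\varepsilon\,z(1)\,z(0^k).$$
But $z(0^k)\ge e^{-o(k)}$ by (4), so the right side tends to infinity. This is a contradiction. ∎

By Lemmas 4 and 5, if $P(\varphi)=\varphi(0)$, then $\delta_0$ is the only exponentially mixing equilibrium state of $\varphi$. It has zero entropy, so $\varphi\notin\mathcal I$. Together with Proposition 3, this proves
$$\mathcal I=\{\varphi\in H:P(\varphi)>\varphi(0)\}. \tag{10}$$

## 5. Proof of Theorem A

If $\gamma>\alpha$, Lemma 2(a) and Proposition 3 show that $\mathcal I=H$, that $\mathcal S=\emptyset$, and that $P$ is real-analytic everywhere. Both boundaries are empty, and the theorem holds.

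Suppose now that $\gamma\le\alpha$, and write $\chi(x)=x^\gamma$. Each quotient in (2) has the following properties as a function of $\varphi$.

* It is affine, and it increases by $t$ when $t\chi$ is added to $\varphi$.
* It is 1-Lipschitz for $|\cdot|_\gamma$, because $|\psi-\psi(0)|\le|\psi|_\gamma\,\chi$ for all $\psi\in H$.
* It is at most $1+\alpha$ at $\varphi=0$, by Lemma 2(b).

Hence $\tau$ is finite and convex, and
$$|\tau(\varphi)-\tau(\psi)|\le|\varphi-\psi|_\gamma,\qquad \tau(\varphi+t\chi)=\tau(\varphi)+t. \tag{11}$$

**The phases.** By (10), $\mathcal I=\{\tau>0\}$. On the open set $\{\tau<0\}$, the measure $\delta_0$ is the only equilibrium state, so $\{\tau<0\}\subset\mathcal S$. Conversely, if $\varphi\in\mathcal S$, then $\delta_0$ is an equilibrium state of $\varphi+t\chi$ for some $t>0$, and so $\tau(\varphi)+t\le0$. Thus $\mathcal S=\{\tau<0\}$. By (11), both phases have boundary $\mathcal{PT}=\{\tau=0\}$, and this set is nonempty.

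**The singular set.** The pressure is real-analytic on $\mathcal I$ by Proposition 3. On $\mathcal S$ it equals the continuous linear functional $\varphi\mapsto\varphi(0)$. If $\tau(\varphi)=0$, then $t\mapsto P(\varphi+t\chi)-\varphi(0)$ is zero for $t\le0$ and positive for $t>0$. So $P$ is not real-analytic at $\varphi$.

**The submanifold.** Write $H=E\oplus\mathbb R\chi$, where $E$ is the closed hyperplane $\{\psi:\psi(1)=\psi(0)\}$. By (11), the shear
$$\psi+t\chi\mapsto\psi+(t+\tau(\psi))\chi\qquad(\psi\in E,\ t\in\mathbb R)$$
is a bi-Lipschitz homeomorphism of $H$. Since $t+\tau(\psi)=\tau(\psi+t\chi)$, it maps $\mathcal{PT}$ onto $E$.

**The locus is not affine.** Let $\varphi(x)=Mx(1-x)$. Testing (2) with $\delta_1$ gives $\tau(-\varphi)\ge0$. Testing it with the orbit of period two, which lies in $(0,1)$, gives $\tau(\varphi)\to\infty$ as $M\to\infty$. The two potentials $\pm\varphi-\tau(\pm\varphi)\chi$ belong to $\mathcal{PT}$. At their midpoint, $\tau$ equals
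$$\tau(0)-\tfrac12\big(\tau(\varphi)+\tau(-\varphi)\big),$$
which is negative for large $M$. So $\mathcal{PT}$ is not even convex. This completes the proof of Theorem A. ∎

## 6. Supplement: the other theorems of [CR]

Throughout this section, $\gamma\le\alpha$.

**Theorem A′.** *Let $V\subset H$ be a subspace of finite dimension $k$ such that $\int v\,d\nu\ne v(0)$ for some $v\in V$ and $\nu\in\mathcal M$. For an open dense set of cosets $\xi\in H/V$, either $\xi\subset\mathcal I$, or $\xi$ meets both phases and $\xi\cap\mathcal{PT}$ is a Lipschitz manifold of dimension $k-1$.*

*Proof.* Put $T(\xi)=\inf_\xi\tau$. By (11), either $T\equiv-\infty$, or $T$ is finite and Lipschitz with $T(\xi+t\chi)=T(\xi)+t$. In both cases $\{T\ne0\}$ is open and dense.

If $T(\xi)>0$, then $\xi\subset\mathcal I$. If $T(\xi)<0$, then $\xi$ meets $\mathcal S$. It also meets $\mathcal I$, because (2) shows that $\tau$ is unbounded above on every line parallel to $v$. The convex function $\tau|_\xi$ thus takes both signs. Its zero set is the boundary of a nonempty proper open convex subset of $\xi$, and so is locally a Lipschitz graph. ∎

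A *ground state* of $\varphi$ is a measure maximizing $\int\varphi\,d\nu$ over $\mathcal M$. Let $\mathcal C$ be the set of $\varphi\in H$ for which $\delta_0$ is a ground state. Define $\tau_0$ by (2) with $h_\nu$ deleted. It is positively homogeneous, it satisfies (11), and
$$\tau_0\le\tau,\qquad\tau(\varphi+\psi)\le\tau(\varphi)+\tau_0(\psi). \tag{12}$$
We have $\mathcal C=\{\tau_0\le0\}$ and $\operatorname{int}\mathcal C=\{\tau_0<0\}$.

The function $\beta\mapsto\tau(\beta\varphi)/\beta$ is nonincreasing on $(0,\infty)$, and $\tau(0)>0$. So $\{\beta>0:\tau(\beta\varphi)>0\}$ is an interval $(0,\beta_*(\varphi))$ with $0<\beta_*(\varphi)\le\infty$. The function $P(\beta\varphi)-\beta\varphi(0)$ is positive and analytic on this interval, and zero beyond it. Hence $\beta_*(\varphi)$, when finite, is its only singularity in $(0,\infty)$. In that case $\varphi$ has a *phase transition in temperature*. The transition is *persistent* if $\beta_*$ is continuous at $\varphi$.

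**Theorem B.** *For $\varphi\in H$, the following are equivalent.*

1. *$\varphi$ has a persistent phase transition in temperature.*
2. *$\delta_0$ is the unique ground state of every potential near $\varphi$.*
3. *$\varphi\in\operatorname{int}\mathcal C$.*

*Proof.* Condition 3 says that $\tau_0(\varphi)<0$. This implies 2, which in turn implies 3. By (12), $\beta_*<\infty$ implies $\tau_0\le0$, so 1 implies 3.

The sets $\{\beta_*>\beta\}=\{\psi:\tau(\beta\psi)>0\}$ are open, so $\beta_*$ is lower semicontinuous. If $\tau_0(\varphi)<0$, then by (12) the function $\beta\mapsto\tau(\beta\varphi)$ decreases strictly to $-\infty$. So $\beta_*(\varphi)<\infty$, and $\tau(\beta\varphi)<0$ for each $\beta>\beta_*(\varphi)$. This last inequality persists near $\varphi$, so $\beta_*$ is also upper semicontinuous at $\varphi$. Thus 3 implies 1. ∎

**Theorem C.** *Let $\gamma=\alpha\le1$. For $\varphi\in H$, put $s_n(\varphi)=\sum_{j=1}^n(\varphi(x_j)-\varphi(0))$. The following are equivalent.*

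1. *$\varphi$ has a persistent phase transition in temperature.*
2. *$\varphi$ has a phase transition in temperature.*
3. *$\delta_0$ is the unique ground state of $\varphi$, and $e^{s_n(\varphi)}=O(n^{-\delta})$ for some $\delta>0$.*

*Moreover, $\beta_*:H\to(0,\infty]$ is continuous, and $\beta_*^{-1}(1)=\mathcal{PT}\subset\operatorname{int}\mathcal C=\{\beta_*<\infty\}$.*

*Proof.* The comparison on $[n,2n]$ and the splitting into long and short excursions below follow [CR]. Normalize so that $\varphi(0)=0$.

For $|w|=n$, the inequality $g_w'\le(g_0^n)'$ gives $|I_{w1}|\le x_n-x_{n+1}=O(n^{-1-1/\alpha})$. The $\alpha$-th powers of these bounds are summable. So there is $\Delta$ such that
$$\operatorname{osc}S_w\psi\le\Delta\quad\text{whenever $w$ ends in $1$ and }|\psi|_\alpha\le|\varphi|_\alpha+1. \tag{13}$$
Note also that $S_{0^n1}\psi(1)=s_n(\psi)+\psi(1)$ when $\psi(0)=0$.

Consider the following weakening of condition 3.

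> (3′) $e^{s_n(\varphi)}=O(n^{-\delta})$ for some $\delta>0$, and $\int\varphi\,d\nu<0$ for every $\nu\in\mathcal M$ whose support omits $0$.

By Theorem B, the three conditions are equivalent once we show that 2 implies (3′) and that (3′) implies $\tau_0(\varphi)<0$.

*Condition 2 implies (3′).* After rescaling $\varphi$, assume $P(\varphi)=0$. A measure with $\int\varphi\,d\nu\ge0$ is then an equilibrium state, so its support contains $0$ by Lemma 5. Lemma 1 for the code $\{0^n1\}$, together with (13), gives $\sum e^{s_n(\varphi)}<\infty$. Since $\varphi(x_j)=O(1/j)$, we have $s_j(\varphi)-s_n(\varphi)=O(1)$ for $n\le j\le2n$. Hence $e^{s_n(\varphi)}=O(1/n)$.

*(3′) implies $\tau_0(\varphi)<0$.* Put $\psi=\varphi+\varepsilon\chi$ with $0<\varepsilon\le1$, and $M(w)=\max S_w\psi$. Then $M(vw)\le M(v)+M(w)$. Since $s_n(\chi)=O(\log n)$, we can fix $k$ so that $M(0^n1)\le-\Delta$ for all $n\ge k$, uniformly for small $\varepsilon$. Call these words *long blocks*.

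The shift-invariant measures with $\nu[0^k]=0$ form a compact set. By (3′), we can fix a small $\varepsilon>0$ with $\int\psi\,d\nu\le0$ on that set. If $w$ ends in $1$ and does not contain $0^k$, this applies to the periodic orbit with itinerary $www\dots$. So $M(w)\le\Delta$ by (13).

Every word ending in $1$ is a concatenation of some number $r$ of long blocks and at most $r+1$ words of the kind just considered. It therefore has $M\le\Delta$. Consequently $S_w\psi(1)=S_{w1}\psi(1)-\psi(1)$ is bounded above over all words $w$. Since oscillations are $o(|w|)$, we get $\int\psi\,d\nu\le0$ for all $\nu\in\mathcal M$. That is, $\tau_0(\varphi)\le-\varepsilon$.

*The last assertions.* We have shown that $\{\beta_*<\infty\}=\operatorname{int}\mathcal C$. The function $\beta_*$ is continuous where it is finite and lower semicontinuous everywhere, so it is continuous. If $\beta_*(\varphi)=1$, then $\tau(\varphi)=0$ by continuity of $\tau$. Conversely, if $\tau(\varphi)=0$, then $\beta_*(\varphi)\le1$, so $\tau_0(\varphi)<0$. Then $\beta\mapsto\tau(\beta\varphi)$ is strictly decreasing, and $\beta_*(\varphi)=1$. ∎

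## References

[BC] T. Bomfim, V. Carneiro, *Thermodynamical and spectral phase transition for local diffeomorphisms in the circle*, arXiv:2106.08436; and *Density of spectral gap property for positively expansive dynamics and smooth potentials, with applications to the phase transition problem*, arXiv:2505.23934.

[BF] T. Bomfim, A. Fernandes, *Phase transitions for transitive local diffeomorphism with break points on the circle and Hölder continuous potentials*, arXiv:2310.07034.

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[CL] J. Campbell, Y. Latushkin, *Sharp estimates in Ruelle theorems for matrix transfer operators*, Comm. Math. Phys. 185 (1997).

[CIR] D. Coronel, I. Inoquio-Renteria, J. Rivera-Letelier, *Phase transitions in temperature for intermittent maps*, arXiv:2504.01166.

[CM] D. Coronel, F. Monardes, *Thermodynamic formalism for intermittent maps with multiple neutral fixed points and phase transitions*, arXiv:2608.12784.

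[CR] D. Coronel, J. Rivera-Letelier, *Phase diagram for intermittent maps*, arXiv:2504.07864.

[IR] I. Inoquio-Renteria, J. Rivera-Letelier (2026), Theorem A.2, as quoted in [CR] and [CM].

[Ka] J. Karush, *A simple proof of an inequality of McMillan*, IRE Trans. Inform. Theory 7 (1961), 118.

[Kl] B. Kloeckner, *An optimal transportation approach to the decay of correlations for non-uniformly expanding maps*, arXiv:1711.08052.

[KKM] A. Korepanov, Z. Kosloff, I. Melbourne, *Explicit coupling argument for nonuniformly hyperbolic transformations*, arXiv:1602.03795.

[LR] H. Li, J. Rivera-Letelier, *Equilibrium states of weakly hyperbolic one-dimensional maps for Hölder potentials*, Comm. Math. Phys. 328 (2014); and *Equilibrium states of interval maps for hyperbolic potentials*, Nonlinearity 27 (2014).

[W] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Math. 79, Springer, 1982.
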